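\documentclass[onecolumn]{IEEEtran}

\usepackage[margin=0.7in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{A Dimension Bound on Rank-Modulation Codes for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
A rank-modulation scheme for DNA storage keeps its data in the order of the frequencies of the $\ell$-substrings of a closed $q$-ary string. Only some orders, the feasible permutations, can occur. Raviv, Schwartz, and Yaakobi bounded their number from above by using matchings, Catalan numbers, and independent sets in the DeBruijn graph.

This paper gives a short, self-contained proof of their theorem that needs none of these tools. The frequency vectors lie in a subspace of codimension $q^{\ell-1}-1$, and a single induction, which goes back to Cover, limits the number of orders that such a subspace can produce. The outcome is the stronger bound $(q^\ell+1)!/2^{q^{\ell-1}}$. The same induction shows that, for fixed $q\ge3$, the rate of the feasible permutations tends to $1-1/q$ as $\ell$ grows, so the codes of Beeri and Schwartz have optimal asymptotic rate.
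\end{abstract}

\section{Introduction}\label{section:introduction}

When a long DNA molecule is read by shotgun sequencing, the reader obtains many short fragments of it. Kiah, Puleo, and Milenkovic~\cite{KPM} modeled this as a channel whose input is a string over an alphabet of size~$q$, and whose output is a noisy \emph{profile vector}, listing how often each word of length~$\ell$ occurs. They also proposed to store the data in the ranking of the counts, which survives any noise that is too small to reorder them.

Not all of the $q^\ell!$ rankings are available, because the counts of a closed string form a flow on the DeBruijn graph. Raviv, Schwartz, and Yaakobi~\cite{RSY} studied the number $\cF_{q,\ell}$ of rankings that do occur. Their main theorem \cite[Thm.~1]{RSY} states that for all $q\ge3$ and $\ell\ge3$,
\begin{equation}\label{equation:RSY}
\cF_{q,\ell}\le q^\ell!\cdot\left(\frac{q-1}{q+1}\right)^{\frac14(q^{\ell-1}-q^{\ell-3})}.
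\end{equation}
Their proof examines one node at a time. It identifies a matching that obstructs flow conservation at a node, counts the obstructed orders by a bijection with Catalan sequences, and combines these counts over a large independent set of nodes, which is supplied by results of Lichiardopol~\cite{Lic}. They also gave recursive encoders. Beeri and Schwartz~\cite{BS} later constructed larger codes, whose rate tends to $1-1/q$ as $\ell\to\infty$, whereas the rate allowed by~\eqref{equation:RSY} tends to~$1$.

In this paper, \eqref{equation:RSY} is derived from the \emph{number} of independent flow equations, with no regard to their form. The proof deletes one coordinate at a time, and rests on one observation: in order to move past another entry, an entry must first tie with it, and a tie costs a dimension. No case analysis and no external theorem is needed, and the resulting bound is stronger than~\eqref{equation:RSY}.

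The counting principle is classical. Cover~\cite{Cov} used a recurrence of the same form to count the orderings of points in general position by linear functionals. Related formulas in terms of Stirling numbers are due to Good and Tideman~\cite{GT}, and to Kabluchko, Vysotsky, and Zaporozhets~\cite{KVZ}, who also gave an inequality that holds without general position. Lemma~\ref{lemma:count} below is a relaxed form of these results, chosen so that it can be proved from scratch in a few lines. The contribution here is the observation that this lemma can replace the entire argument of~\cite{RSY}, and that it determines the asymptotic rate. We are not aware of an earlier upper bound that matches the rate of~\cite{BS}.

Section~\ref{section:preliminaries} sets up the notation, and Section~\ref{section:upper} contains the complete proof of~\eqref{equation:RSY}. The later material is not needed for that proof: Section~\ref{section:lower} gives a short proof of the lower bound of~\cite{BS} and deduces the rate, and Section~\ref{section:discussion} closes with some remarks.

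\section{Preliminaries}\label{section:preliminaries}

Fix an alphabet $\Sigma$ of size $q\ge3$ and a window length $\ell\ge2$, and put
\[
n\triangleq q^\ell,\qquad m\triangleq q^{\ell-1}.
\]
The DeBruijn graph $G_q^{\ell-1}$ has the $m$ words of $\Sigma^{\ell-1}$ as nodes and the $n$ words of $\Sigma^\ell$ as edges, each edge leading from its $(\ell-1)$-prefix to its $(\ell-1)$-suffix. It is strongly connected, since appending the symbols of a node $v$ one by one leads from any node to~$v$.

We write $[k]\triangleq\{1,\ldots,k\}$, and $\one$ denotes an all-one vector. A \emph{permutation} on a finite set $A$ is a list of the elements of $A$ in some order. A vector $y\in\bR^A$ \emph{satisfies} a permutation $\pi$ if its entries strictly increase along~$\pi$. For a subspace $U\subseteq\bR^A$, let $N(U)$ be the number of permutations that are satisfied by at least one vector in~$U$.

Strings are closed, that is, they are read cyclically. The \emph{profile vector} $p_x$ of a string $x$ is indexed by $\Sigma^\ell$, and $p_x(w)$ is the number of positions of $x$ at which an occurrence of $w$ starts. A permutation on $\Sigma^\ell$ is \emph{feasible} if some profile vector satisfies it. As in~\cite{RSY}, the number of feasible permutations is denoted by $\cF_{q,\ell}$, and their \emph{rate} is $R_{q,\ell}\triangleq\log\cF_{q,\ell}/\log n!$.

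Let $L\subseteq\bR^{\Sigma^\ell}$ be the space of solutions $p$ to the \emph{flow equations}
\begin{equation}\label{equation:flow}
\sum_{\sigma\in\Sigma}p(v\sigma)-\sum_{\sigma\in\Sigma}p(\sigma v)=0\qquad\text{for all }v\in\Sigma^{\ell-1}.
\end{equation}
Clearly $\one\in L$. Every profile vector $p_x$ lies in $L$ as well, since both sums then count the occurrences of $v$ in~$x$. Therefore $\cF_{q,\ell}\le N(L)$.

\section{Upper Bound}\label{section:upper}

We first recall the dimension of $L$, which is a standard fact about connected graphs.

\begin{lemma}\label{lemma:dimension}
$\dim L=n-m+1$.
\end{lemma}

\begin{IEEEproof}
Multiply the equation of each node $v$ in~\eqref{equation:flow} by a scalar $a_v$, and add. If $w$ is an edge from $u$ to $v$, then the coefficient of $p(w)$ in the sum is $a_u-a_v$. Since the graph is connected, all the coefficients vanish exactly when the scalars are all equal. Hence the $m$ equations have rank $m-1$.
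\end{IEEEproof}

The next lemma bounds the number of permutations in terms of the dimension alone. The proof of~\eqref{equation:RSY} uses only $t=2$.

\begin{lemma}\label{lemma:count}
Let $t\ge1$. If $U\subseteq\bR^k$ is a subspace of dimension at most $d$ that contains $\one$, then
\[
N(U)\le t^{d-k}\prod_{j=1}^{k-1}(t+j).
\]
\end{lemma}

\begin{IEEEproof}
We use induction on $k$. If $k=1$, then $N(U)=1\le t^{d-1}$. Let $k\ge2$, and assume that $U$ contains a vector with distinct entries, since otherwise $N(U)=0$. Then, for every $i\in[k-1]$, the subspace
\[
U_i\triangleq\{y\in U\mid y_i=y_k\}
\]
has dimension at most $d-1$, and it contains $\one$. Let a prime denote deletion of the last coordinate, from a vector or from all the vectors of a subspace. This operation does not increase dimension, and it maps $\one$ to $\one$. We claim that
\begin{equation}\label{equation:recursion}
N(U)\le N(U')+\sum_{i=1}^{k-1}N(U_i').
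\end{equation}

Group the permutations counted by $N(U)$ according to the permutation $\rho$ on $[k-1]$ that remains when $k$ is deleted. There are at most $N(U')$ groups. In each group, call the member in which $k$ appears earliest the \emph{leader}.

In any member $\pi$ other than the leader, $k$ immediately follows some element $i$, and the pair $(i,\rho)$ determines~$\pi$. Let $y\in U$ satisfy $\pi$, and let $z\in U$ satisfy the leader of its group. Then $y_k>y_i$ and $z_k<z_i$, so the segment from $y$ to $z$ contains a vector $u\in U_i$. Both $y'$ and $z'$ satisfy $\rho$, and hence so does their convex combination $u'\in U_i'$. Thus, each $i$ accounts for at most $N(U_i')$ non-leaders, which proves~\eqref{equation:recursion}.

Applying the induction hypothesis to the terms of~\eqref{equation:recursion} gives
\[
N(U)\le\left(t^{d-k+1}+(k-1)\,t^{d-k}\right)\prod_{j=1}^{k-2}(t+j)=t^{d-k}\prod_{j=1}^{k-1}(t+j).
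\]
\end{IEEEproof}

Taking $U=L$, $k=n$, and $d=n-m+1$, we obtain
\begin{equation}\label{equation:master}
\cF_{q,\ell}\le\frac{t(t+1)\cdots(t+n-1)}{t^m}\qquad\text{for all }t\ge1.
\end{equation}
The main theorem now follows.

\begin{theorem}\label{theorem:main}
For all $q\ge3$ and $\ell\ge3$,
\[
\cF_{q,\ell}\le\frac{(q^\ell+1)!}{2^{q^{\ell-1}}}\le q^\ell!\cdot\left(\frac{q-1}{q+1}\right)^{\frac14(q^{\ell-1}-q^{\ell-3})}.
\]
\end{theorem}

\begin{IEEEproof}
The first inequality is~\eqref{equation:master} with $t=2$. For the second, $m\ge q^2\ge9$ implies that $n+1=qm+1\le m^2\le2^{3m/4}$. (The last step is an equality at $m=8$, and it persists because $(9/8)^2<2^{3/4}$.) Since $\frac12\le\frac{q-1}{q+1}<1$, it follows that
\[
\frac{n+1}{2^m}\le\left(\frac12\right)^{m/4}\le\left(\frac{q-1}{q+1}\right)^{\frac14(m-q^{\ell-3})}.
\]
Multiplying by $n!$ completes the proof.
\end{IEEEproof}

For instance, if $q=4$ and $\ell=3$, then~\eqref{equation:RSY} bounds the fraction of feasible permutations by about $0.147$, and Theorem~\ref{theorem:main} bounds it by $65/2^{16}<0.001$.

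For $\ell=2$, the separate estimate $\cF_{q,2}\le(q^2)!\cdot\frac{q-1}{q+1}$ is stated in \cite[Thm.~2]{RSY}. It also follows from~\eqref{equation:recursion}; see Lemma~\ref{lemma:two} in the Appendix.

\section{Lower Bound and Rate}\label{section:lower}

The dimension of $L$ also governs the lower bound. The next theorem is due to Beeri and Schwartz~\cite{BS}, and so is the plan of its proof: rank a set of free entries, solve for the others, and break ties. Their tie-breaking uses a Hamiltonian cycle that extends to an Eulerian one, and it yields a bound on the string length. When only the count is required, the following argument suffices.

\begin{theorem}[\cite{BS}]\label{theorem:lower}
For all $q\ge3$ and $\ell\ge2$, we have $\cF_{q,\ell}\ge(n-m+1)!$.
\end{theorem}

\begin{IEEEproof}
Let $u,w\in\Sigma^\ell$ be distinct. Since $q\ge3$, some symbol $a$ differs from both the first and the last symbol of~$w$. In the closed string $x=ua^{\ell-1}$, the first window is $u$, and every other window begins or ends with~$a$. Hence $p_x(u)>0=p_x(w)$, so the equation $p(u)=p(w)$ defines a proper subspace of the space of rational vectors in~$L$. Finitely many proper subspaces cannot cover that space, and thus $L$ contains a rational vector $g$ with distinct entries.

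By Lemma~\ref{lemma:dimension}, Gaussian elimination in~\eqref{equation:flow} leaves a set $I$ of $n-m+1$ free variables. Given a permutation $\rho$ on $I$, assign the values $1,\ldots,|I|$ along $\rho$, and solve for a rational vector $y\in L$. For a small enough rational $\varepsilon>0$, the vector $y+\varepsilon g$ has distinct entries, and its restriction to $I$ satisfies~$\rho$. Clearing denominators and adding a multiple of $\one$ turns it into a positive integer vector $p\in L$ with the same order of entries.

The graph with $p(w)$ copies of each edge $w$ is strongly connected, and its in-degrees equal its out-degrees. It therefore has an Eulerian cycle, and the first symbols of the edges along this cycle spell a closed string with profile vector~$p$. Thus every permutation on $I$ extends to a feasible permutation.
\end{IEEEproof}

This bound contains the one given by the recursive encoders of~\cite{RSY}, apart from their base case $(q,\ell)=(3,2)$, which was enumerated by computer; see Lemma~\ref{lemma:compare} in the Appendix. Together with a larger choice of $t$ in~\eqref{equation:master}, it determines the rate.

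\begin{corollary}\label{corollary:rate}
For all $q\ge3$ and $\ell\ge2$,
\[
\left(\frac1n\right)^{m}\le\frac{\cF_{q,\ell}}{n!}\le\left(\frac{eq(q+1)}{n}\right)^{m}.
\]
Consequently, $R_{q,\ell}=1-\frac1q+O\big(\frac1{q\ell}\big)$, with an absolute implied constant.
\end{corollary}

\begin{IEEEproof}
The lower bound follows from Theorem~\ref{theorem:lower}, since $n!/(n-m+1)!\le n^m$. For the upper bound, $t=m$ in~\eqref{equation:master} gives
\[
\frac{\cF_{q,\ell}}{n!}\le\frac1{m^m}\binom{n+m-1}{n}\le\frac1{m^m}\binom{n+m}{m}\le\left(\frac{e(q+1)}{m}\right)^m=\left(\frac{eq(q+1)}{n}\right)^m.
\]
As $\log n=\ell\log q$, the two bounds show that $\log(n!/\cF_{q,\ell})=(1+O(1/\ell))\,m\log n$. By Stirling's formula, $n\log n=(1+O(1/\ell))\log n!$. Hence $1-R_{q,\ell}=(1+O(1/\ell))\,m/n$, and $m/n=1/q$.
\end{IEEEproof}

\section{Discussion}\label{section:discussion}

The upper bound of~\cite{RSY} was obtained here, in a stronger form, from the rank of the flow equations and one induction. The first inequality in Theorem~\ref{theorem:main} uses only that the DeBruijn graph is connected and has equal in- and out-degrees. Thus, in any such directed graph with $n$ edges and $m$ nodes, conserved flows rank the edges in at most $(n+1)!/2^m$ ways. Unlike the matching condition of~\cite{RSY}, the argument does not point to any particular infeasible permutation.

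For the DNA alphabet, Corollary~\ref{corollary:rate} shows that the best achievable rate tends to $3/4$ as the window grows. The two bounds in that corollary still differ by a factor of $(eq(q+1))^m$, and closing this gap is a natural next problem.

\appendices

\section{Omitted Proofs}\label{appendix:omitted}

\begin{lemma}[{\cite[Thm.~2]{RSY}}]\label{lemma:two}
For all $q\ge3$, we have $\cF_{q,2}\le(q^2)!\cdot\frac{q-1}{q+1}$.
\end{lemma}

\begin{IEEEproof}
For $q\ge6$, taking $t=2$ in~\eqref{equation:master} bounds the feasible fraction by $(q^2+1)/2^q\le\frac{37}{64}<\frac57\le\frac{q-1}{q+1}$.

For smaller $q$, let $h_k\triangleq\sum_{j=3}^k1/j$. We claim that if $k\ge2$ and $r\ge0$, then every subspace $U\subseteq\bR^k$ that contains $\one$ and has dimension at most $k-r$ satisfies $rN(U)\le h_k\,k!$. This is clear if $rN(U)=0$, which is always the case for $k=2$. Otherwise, \eqref{equation:recursion} and induction on $k$ give
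\[
rN(U)\le N(U')+(r-1)N(U')+\sum_{i=1}^{k-1}rN(U_i')\le(k-1)!+h_{k-1}\,k!=h_k\,k!.
\]
When $\ell=2$, the $q$ variables $p(\sigma\sigma)$ cancel in~\eqref{equation:flow}. Deleting them from $L$ leaves a subspace $U$ with $k=q^2-q$ and $r=q-1$, so the feasible fraction is at most $N(U)/k!\le h_k/(q-1)$. For $q=3,4,5$ this is less than $\frac12,\frac35,\frac23$, respectively, since $h_6=0.95$, $h_{12}<1.7$, and $h_{20}<2.1$.
\end{IEEEproof}

With $s\triangleq(q-1)(q^{\ell-2}-1)$, the lower bound of \cite[Cor.~2]{RSY} on $\cF_{q,\ell}$ can be written as
\[
B_{q,\ell}\triangleq30240\cdot(q!)^s\cdot\prod_{j=4}^q\frac{(j^2-j+1)!}{((j-1)^2)!}.
\]

\begin{lemma}\label{lemma:compare}
If $q\ge3$, $\ell\ge2$, and $(q,\ell)\ne(3,2)$, then $B_{q,\ell}\le(n-m+1)!$.
\end{lemma}

\begin{IEEEproof}
Note that $n-m+1=(q^2-q+1)+qs$. If $q\ge4$, then $30240\le9!$ and $(j^2-j+1)!\le(j^2)!$ let the product telescope, and we get $B_{q,\ell}\le(q^2-q+1)!\,(q!)^s$. The claim then follows from $a!\,b!\le(a+b)!$. If $q=3$, then $s\ge1$, and $B_{3,\ell}=7!\cdot6^{s+1}\le7!\cdot8^{3s}\le(7+3s)!$.
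\end{IEEEproof}

\end{document}
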